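\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\sA{{\mathcal A}}
\newcommand\sC{{\mathcal C}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sO{{\mathcal O}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\sU{{\mathcal U}}
\newcommand\sV{{\mathcal V}}
\newcommand\sW{{\mathcal W}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bP{{\mathbb P}}
\newcommand\Pic{{\rm Pic}}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Nef reduction of anticanonical bundles\\ in positive characteristic}
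\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety with nef anticanonical bundle. The $K_X$-trivial curves through very general points are contracted by an almost holomorphic map, the nef reduction of $-K_X$. The dimension of its image is the nef dimension $n(-K_X)$. For complex threefolds, Bauer and Peternell \cite[2.1]{BP04} proved that
\begin{itemize}
\item the nef reduction can be chosen to be a morphism;
\item if $X$ is rationally connected and $n(-K_X)\le 2$, then $-K_X$ is semi-ample.
\end{itemize}
Their proof uses Kawamata's semi-ampleness theorem \cite{Ka85}, Kawamata--Viehweg vanishing, and a classification of the threefolds which are not rationally connected. These arguments do not carry over to characteristic $p$, where even the general fiber of the nef reduction may be non-reduced.

We work {\it in arbitrary dimension and in every characteristic $p>0$, with no assumption on the fibers}. Theorem \ref{main} says that for $n(-K_X)\le 2$ the nef reduction can always be chosen to be a morphism, and that there are just two possibilities. Either $-K_X$ is numerically equivalent to a semi-ample divisor, or its class comes from a surface whose own anticanonical bundle is nef but not semi-ample. In the second case the nef reduction is isotrivial and $\chi(X,mK_X)$ is independent of $m$. So this case is impossible if $\dim X$ is odd and $\chi(\sO_X)\ne 0$.

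It follows that {\it both assertions of Bauer and Peternell hold for threefolds in every characteristic}, including $2$ and $3$. So does their result on rationally connected threefolds with $K_X^2\equiv 0$ (Theorem \ref{three}). In characteristic $p$ the second assertion fails for fourfolds (Example \ref{ex}). We do not know whether it holds for separably rationally connected varieties of dimension at least $4$, and in these dimensions we prove nothing about $n(-K_X)\ge 3$.

Over $\mathbb C$, Xie \cite{Xi20} continued the classification of \cite{BP04}, and Cao and H\"oring \cite{Ca19,CH19} described the Albanese map and the rational quotient in all dimensions. In characteristic $p$, work on nef anticanonical bundles has concentrated on the Albanese map \cite{PZ19,GLZ25}. Ejiri and Patakfalvi \cite{EP23} showed that it is surjective. Fan and Zhang \cite{FZ26} showed that it is locally trivial after an isogeny, and that $-K_X$ is semi-ample as soon as it is numerically equivalent to a semi-ample divisor. For threefolds there are also the base point free theorems of \cite{Ke99,CTX15,Wi21}. These need a bigness assumption which is not available here.

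The proof has three steps. In sect.\ 3 we pass to a purely inseparable quotient of the base with minimal canonical degree and compare the slopes of direct images along the Frobenius trace. The idea that the absolute Frobenius avoids hypotheses on the fibers is due to \cite{EP23}, and inseparable modifications of the base occur in the canonical bundle formula of \cite{Wi21}. In sect.\ 4 we study the case of equality and obtain isotriviality from the semistability of the direct images, on the model of \cite{Ca19,PZ19}. In sect.\ 5 a family of minimal rational curves removes the last obstruction to a morphism. Threefolds are treated in sect.\ 6.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic $p>0$. We take it uncountable in order to speak of very general points. The absolute Frobenius is denoted by $F$. We put $q(X)=\dim\Pic^0(X)$. If $X$ is rationally connected then $q(X)=0$, and if $q(X)=0$ then numerically trivial line bundles are torsion.

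The following theorem is from \cite{8authors}; see \cite[sect.\ 2]{CTX15} for characteristic $p$.

\begin{theorem}\label{nefred}
For a nef line bundle $N$ on a normal projective variety $X$ there is a dominant rational map $X\dashrightarrow T$, unique up to birational equivalence of $T$, with these properties. It restricts to a proper morphism between dense open sets, and $k(T)$ is algebraically closed in $k(X)$. The bundle $N$ is numerically trivial on the general fiber, and every $N$-trivial curve through a very general point lies in a fiber.
\end{theorem}

\begin{definition}
We put $n(N)=\dim T$ and $\nu(N)=\max\{j\mid N^j\not\equiv 0\}$. A $\bQ$-divisor is \emph{numerically semi-ample} if it is numerically equivalent to a semi-ample one.
\end{definition}

A numerically semi-ample divisor has $n=\nu$. We often use Fujita's vanishing theorem \cite{Fu83}: if $\sF$ is coherent and $H$ is ample on a projective scheme over a field, then for $m\gg 0$ we have $H^i(\sF(mH+P))=0$ for all $i>0$ and all nef line bundles $P$.

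\begin{proposition}\label{surf}
Let $\alpha$ be a nef $\bQ$-divisor on a smooth projective surface $B$ which is not numerically semi-ample.
\begin{enumerate}
\item $K_B\cdot\alpha\ge 0$.
\item If $K_B\cdot\alpha=\alpha^2=0$, there is a birational morphism $\sigma:B\to S$ to a smooth surface with $\alpha\equiv -c\,\sigma^*K_S$ for some $c>0$.
\end{enumerate}
\end{proposition}

\proof We may assume that $\alpha$ is integral. There is no pencil without fixed part whose members $A$ satisfy $A\cdot\alpha=0$. Otherwise $A$ would be proportional to $\alpha$ with $A^2=0$ by the Hodge index theorem, and the pencil would be free.

(1) Suppose $K_B\cdot\alpha<0$. If $\alpha^2=0$, then Riemann--Roch gives $h^0(m\alpha)\ge 2$ for large $m$, and the moving part contains such a pencil. So $\alpha^2>0$. Let $C$ be the reduced union of the finitely many $\alpha$-trivial curves. Both $K_B$ and $K_B+C$ have negative degree on $\alpha$, hence $H^2(\sO_B)=H^2(\sO_B(-C))=0$. Therefore $\Pic^0(B)\to\Pic^0(C)$ is a homomorphism of smooth connected groups with surjective differential, and so is onto. Thus some $\alpha'\equiv\alpha$ is trivial on $C$. By Keel's theorem \cite[0.2]{Ke99} this makes $\alpha'$ semi-ample, a contradiction.

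(2) Contract $\alpha$-trivial $(-1)$-curves as long as possible. We reach a surface $S$ to which $\alpha$ descends. It has no $\alpha$-trivial ruling, so $\alpha$ is positive on every $K_S$-negative extremal ray, and $K_S+3\alpha$ is nef by the cone theorem. This class is orthogonal to $\alpha$, so $K_S\equiv c'\alpha$. Suppose $c'\ge 0$. By the classification of surfaces \cite{BM}, $K_S$ is then semi-ample, and if $K_S\equiv 0$ then every nef divisor on $S$ is numerically semi-ample. Hence $c'<0$.
\qed

\begin{lemma}\label{cover}
An iterated extension of torsion line bundles on a normal projective variety becomes trivial on a finite cover.
\end{lemma}

\proof After a first cover the line bundles are trivial, so it suffices to kill $H^1(\sO)$. This space is the sum of a part on which Frobenius is nilpotent and a part spanned by Frobenius invariant classes. The latter vanish on Artin--Schreier covers.
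\qed

\begin{setup}\label{slopes}{\rm
Let $\alpha\not\equiv 0$ be a nef $\bQ$-divisor on a smooth projective surface $B$. Degrees, slopes and semistability of torsion free sheaves refer to $\deg\sE=c_1(\sE)\cdot\alpha$, and tensor products are taken modulo torsion. These notions are unchanged if we remove finitely many points and $\alpha$-trivial curves from $B$, so sheaves and maps need only be defined on such an open set. A sheaf is strongly semistable if all its Frobenius pull-backs are semistable. Put
$$\lambda(\sE)=\lim_{e\to\infty}p^{-e}\mu_{\min}(F^{e*}\sE).$$
We use three results from \cite[sect.\ 2 and 6]{La04}, where nef polarizations are allowed.
\begin{enumerate}
\item For $s\gg 0$ the Harder--Narasimhan factors of $F^{s*}\sE$ are strongly semistable.
\item Tensor products of strongly semistable sheaves are strongly semistable.
\item If $\Omega_B$ is strongly semistable of degree $0$, then every semistable sheaf is strongly semistable.
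\end{enumerate}
It follows that $\lambda(\sE\otimes\sE')=\lambda(\sE)+\lambda(\sE')$, and that symmetric powers preserve strong semistability. If $\sE\to\sE'$ is generically surjective, then $\lambda(\sE)\le\lambda(\sE')$.}
\end{setup}

\begin{lemma}\label{frob}
In (\ref{slopes}) suppose $\mu_{\min}(\Omega_B)\ge 0$. Then $\lambda(\Omega_B)\ge 0$. Moreover, for every torsion free sheaf $\sV\ne 0$ there is an $s$ with the following property. If $e\ge s$, if $\sG$ is torsion free and if $F^e_*\sG\to\sV$ is generically surjective, then
$$\lambda(\sG)\le p^e\lambda(\sV)-(p^{e-s}-1)\,K_B\cdot\alpha .$$
\end{lemma}

\proof The first claim is clear if $\Omega_B$ is strongly semistable. It is also clear if $\Omega_B$ is unstable, since its factors then have rank $1$. Otherwise let $t\ge 1$ be minimal with $F^{t*}\Omega_B$ unstable. Let $\sA$ be the destabilizing subsheaf and $\sA'$ the quotient. By Cartier descent $\sA$ is not preserved by the canonical connection, so there is a non-zero map $\sA\to\sA'\otimes\Omega_B$. Hence
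$$\deg\sA'\ge\deg\sA-\mu(\Omega_B)>(p^t-1)\mu(\Omega_B)\ge 0 .$$

By \ref{slopes}(1) we can choose $s$ such that $F^{s*}\sV$ has a strongly semistable quotient $\sQ$ of slope $p^s\lambda(\sV)$. Put $t=e-s$ and $\sE=F^t_*\sG$. We obtain a non-zero map $F^{s*}F^s_*\sE\to\sQ$. The fiber product of $F^s:B\to B$ with itself is a thickening of the diagonal. The powers of the ideal of the diagonal give a finite filtration of $F^{s*}F^s_*\sE$ whose graded pieces are quotients of $\Omega_B^{\otimes j}\otimes\sE$ (compare \cite{Su08}). The last step of the filtration on which our map is non-zero yields a non-zero map
$$F^t_*(F^{t*}\Omega_B^{\otimes j}\otimes\sG)=\Omega_B^{\otimes j}\otimes\sE\longrightarrow\sQ .$$
By duality for the finite flat morphism $F^t$, this is a non-zero map
$$F^{t*}\Omega_B^{\otimes j}\otimes\sG\longrightarrow F^{t*}\sQ\otimes\sO_B((1-p^t)K_B).$$
The source has $\mu_{\min}\ge\lambda(\sG)$. The target is semistable of slope $p^e\lambda(\sV)-(p^t-1)K_B\cdot\alpha$.
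\qed

\section{The reduction map in nef dimension at most two}

Here we state the main result, set up the notation for its proof and reduce it to the results of the next three sections.

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of dimension at least $3$ in characteristic $p>0$. Suppose that $-K_X$ is nef and $n(-K_X)\le 2$. Then there is a morphism $f:X\to Z$ to a normal projective variety, with $f_*\sO_X=\sO_Z$, such that
\begin{enumerate}
\item $K_X$ is numerically trivial on every fiber of $f$;
\item every $K_X$-trivial curve through a very general point is contracted by $f$.
\end{enumerate}
Moreover exactly one of the following holds.
\begin{itemize}
\item[{\rm (A)}] $\nu(-K_X)=n(-K_X)$, and $-K_X$ is numerically semi-ample.
\item[{\rm (B)}] $\nu(-K_X)=1$ and $n(-K_X)=2$. The general fibers of $f$ are isomorphic, and $\chi(X,mK_X)=\chi(\sO_X)$ for all integers $m$. There is a purely inseparable dominant map $Z\dashrightarrow S$ to a smooth projective surface with $-K_S$ nef and not semi-ample, such that the pull-backs of $K_X$ and $K_S$ to the graph of $X\dashrightarrow S$ are numerically proportional.
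\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
In (\ref{main}) suppose that $K_X^2\not\equiv 0$, or that $\dim X$ is odd and $\chi(\sO_X)\ne 0$. Then $-K_X$ is numerically semi-ample. If moreover $q(X)=0$, it is semi-ample.
\end{corollary}

\proof In odd dimension $\chi(K_X)=-\chi(\sO_X)$. So either assumption excludes (B).
\qed

\begin{remark}{\rm
By \cite[Theorem 1.1]{FZ26}, a numerically semi-ample anticanonical bundle on a smooth projective variety is semi-ample. So $-K_X$ is semi-ample in case (A) whatever the value of $q(X)$. We shall not use this.}
\end{remark}

\begin{example}\label{ex}{\rm
(1) For $p=3$ the threefold $\sum x_iy_i^3=0$ in $\bP_2\times\bP_2$ is smooth with $-K_X=\sO(2,0)$. Its nef reduction is the first projection, and all fibers are triple lines.

(2) Let $S$ be the blow-up of nine very general points of a smooth plane cubic. Then $S\times Y$ is of type (B) for every smooth projective $Y$ of positive dimension with $K_Y\equiv 0$. For $p\equiv 3$ mod $4$ the Fermat quartic surface $Y$ is unirational \cite{Sh74}. Then $S\times Y$ is a rationally connected fourfold with $n(-K)=2$ and $\chi(\sO)=2$ on which $-K$ is not semi-ample.}
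\end{example}

\begin{setup}\label{base}{\rm
Let $L=-K_X$ be nef with $n(L)=2$, and write $\dim X=r+2$ with $r\ge 1$. Let $X\dashrightarrow T$ be the nef reduction. A {\it base} is a smooth projective surface $B$ together with a purely inseparable dominant map $T\dashrightarrow B$, such that the closure $G\subset X\times B$ of the graph of $X\dashrightarrow B$ is flat over $B$. Flatness can always be achieved by blowing up $B$: one resolves the rational map from $B$ to the Hilbert scheme of $X$. Let $\sC$ be the normalization of $G$, with projections
$$\pi:\sC\to X,\qquad g:\sC\to B .$$
The fibers of $g$ are connected of pure dimension $r$, and the generic fiber $X_\eta$ is geometrically irreducible. We usually omit $\pi^*$.

The birational morphism $\pi$ is an isomorphism near $X_\eta$, and $g$ is finite on the fibers of $\pi$. By Zariski's main theorem, $g$ therefore maps the exceptional locus of $\pi$ onto a finite union of curves. We call them the {\it critical curves}. Each is the image of a curve contracted by $\pi$. Let $B^\circ$ be their complement. Then $X^\circ=g^{-1}(B^\circ)$ is an open subset of $X$, and $X^\circ\to B^\circ$ is flat and projective.

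A $\bQ$-divisor on $X$ is {\it vertical} if it is numerically trivial on the general fiber of $g$. We fix a very ample divisor $H$ on $X$ and let $\delta$ be the degree of $H^r$ on $X_\eta$.}
\end{setup}

The first half of the next lemma is a numerical form of a standard descent argument, see \cite[2.1]{Ka85}.

\begin{lemma}\label{descent}
If $N$ is nef and vertical, then $\pi^*N\equiv g^*\alpha$ for a nef $\bQ$-divisor $\alpha$ which has degree $0$ on the critical curves. Conversely, if a $\bQ$-divisor $\alpha$ has degree $0$ on the critical curves, then $g^*\alpha=\pi^*N$ with $N=\pi_*g^*\alpha$.
\end{lemma}

\proof By flatness $N\cdot H^{r-1}\cdot G_b=0$ for all $b$. As $N$ is nef, it is numerically trivial on all fibers of $g$. Let $\Gamma\subset B$ be an irreducible curve, and let $P$ be the pull-back to $g^{-1}(\Gamma)$ of a line bundle of degree $1$ on $\Gamma$. Every component $W$ of $g^{-1}(\Gamma)$ dominates $\Gamma$. On $W$ the classes $N$ and $P$ are nef with $N\cdot P\equiv 0$, so $N\equiv cP$ by the Hodge index theorem. Two components which share a curve dominating $\Gamma$ have the same $c$. Since the fibers are connected, $c$ depends only on $\Gamma$. The divisor class $\alpha=\delta^{-1}g_*(N\cdot H^r)$ satisfies $\alpha\cdot\Gamma=c$ by the projection formula. Every curve in $\sC$ lies over some $\Gamma$, so $N\equiv g^*\alpha$. The properties of $\alpha$ follow.

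For the converse, $g^*\alpha-\pi^*N$ is $\pi$-exceptional and numerically $\pi$-trivial. It vanishes by the negativity lemma.
\qed

In particular we may write
$$L\equiv g^*M$$
with $M$ nef and $M\not\equiv 0$. Every curve in $X\setminus X^\circ$ is $L$-trivial. By (\ref{nefred}), no $M$-trivial curve passes through a very general point of $B$.

\vskip .2cm\noindent{\bf Proof of Theorem \ref{main}.}
If $n(L)=0$, there is nothing to prove. If $n(L)=1$, form $\pi$ and $g$ as above over the smooth curve $B=T$. A curve contracted by $\pi$ would dominate $B$ and meet $X_\eta$. So $\pi$ is an isomorphism, and as in (\ref{descent}) $L$ is numerically a multiple of a fiber. This is case (A).

Let $n(L)=2$. For $N\equiv g^*\alpha$ we have $L\cdot N\cdot H^r=\delta\,M\cdot\alpha$. So Theorem \ref{key} shows that a vertical nef divisor with $M\cdot\alpha>0$ is numerically semi-ample. If $M^2>0$, this applies to $N=L$. We are in case (A), and $f$ is the morphism given by a semi-ample divisor in the class of $L$.

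Suppose $M^2=0$, so that $\nu(L)=1$. Choose $B$ as in (\ref{bad}). By Theorem \ref{negdef} the critical curves $\Gamma_i$ have negative definite intersection matrix. Given an ample divisor $A$, there are thus rational numbers $z_i\ge 0$ such that $\alpha=A+\sum z_i\Gamma_i$ has degree $0$ on all $\Gamma_i$. On every other curve $\alpha$ is positive. By (\ref{descent}), $g^*\alpha=\pi^*N$ with $N$ nef and vertical. Since $M\cdot\alpha=M\cdot A>0$, the divisor $N$ is numerically semi-ample. Let $f:X\to Z$ be the associated morphism. It contracts the general fibers of $g$, which gives (2). Every $\alpha$-trivial curve is $M$-trivial, which gives (1). The assertions of (B) are (\ref{bad}), (\ref{iso}) and (\ref{chi}).
\qed

\section{Vertical nef divisors}

\begin{theorem}\label{key}
In (\ref{base}) let $N$ be a vertical nef $\bQ$-divisor which is not numerically semi-ample. Then $L\cdot N\cdot H^r=0$. Moreover the base $B$ can be chosen such that $\Omega_B$ is strongly semistable of degree $0$ with respect to $\alpha$, where $N\equiv g^*\alpha$.
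\end{theorem}

\proof On no base is $\alpha$ numerically semi-ample. Indeed, the corresponding morphism would contract the critical curves, so its composition with $g$ would factor through $\pi$, and $N$ would be numerically semi-ample. By (\ref{surf}) we therefore have $K_B\cdot\alpha\ge 0$ for every base.

\vskip .2cm\noindent
(1) {\it There is a base with $\mu_{\min}(\Omega_B)\ge 0$.}
Start from any base $B$ and consider all finite purely inseparable morphisms $\rho:B\to B'$ to normal projective surfaces. Then $\alpha=\rho^*\alpha'$ with $\alpha'$ $\bQ$-Cartier. A suitable resolution of $B'$ is again a base, and the divisor on it which corresponds to $N$ is the pull-back of $\alpha'$. Hence
$$\rho^*K_{B'}\cdot\alpha\ge 0 .$$
These numbers have bounded denominators, because $\rho^*K_{B'}$ is an integral divisor on $B$. Choose $B'$ for which the number is minimal.

Suppose that the tangent sheaf of $B'$ has a saturated subsheaf $\sF$ of positive degree. As $\deg T_{B'}\le 0$, it has rank $1$ and $T_{B'}/\sF$ has negative degree. So the $p$-th power map $F^*\sF\to T_{B'}/\sF$ vanishes, and $\sF$ is a foliation. The quotient $\rho':B'\to B''=B'/\sF$ satisfies
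$$\rho'^*K_{B''}=K_{B'}-(p-1)c_1(\sF)$$
by \cite{Ek87}. This contradicts minimality. Now replace $B$ by a base which resolves $B'$. The exceptional curves are $\alpha$-trivial, so $\mu_{\min}(\Omega_B)\ge 0$.

\vskip .2cm\noindent
(2) {\it A lower bound for slopes.}
Since $X$ is smooth, the trace of Frobenius is a surjection $F_*\sO_X((p-1)L)\to\sO_X$. After replacing $H$ by a multiple, we may assume the following.
\begin{itemize}
\item[(a)] For all nef line bundles $P,P'$ on $X_\eta$, the bundle $H+P$ is spanned and $H^0(H+P)\otimes H^0(H+P')\to H^0(2H+P+P')$ is onto.
\item[(b)] For every nef line bundle $P$ on $X_\eta$, the trace $H^0((p-1)L+p(H+P))\to H^0(H+P)$ is onto.
\item[(c)] There is a divisor $A$ on $B$ such that for every nef line bundle $P$ on $\sC$, the higher direct images of $H+P$ vanish and $g_*(H+P)\otimes\sO_B(A)$ is spanned.
\end{itemize}
These follow from Fujita's theorem and Castelnuovo--Mumford regularity. For (a) use the ideal of the diagonal in $X_\eta\times X_\eta$, and for (b) the kernel of the trace. For (c) use that $H+g^*A_0$ is ample on $\sC$ when $A_0$ is ample on $B$.

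For a line bundle $D$ on $\sC$ write $\lambda(D)=\lambda(g_*\sO_{\sC}(D))$. By (a) and (\ref{slopes}), $\lambda$ is superadditive on the bundles $H+P$ with $P$ nef. Hence
$$a:=\lim_{m\to\infty}\frac{\lambda(mH)}{m}=\sup_{m\ge 1}\frac{\lambda(mH)}{m}$$
exists. It is finite, because the slope of $g_*(mH)$ is $O(m)$ by Grothendieck--Riemann--Roch.

Choose $u>0$ such that $uM$ is integral. Given $i\ge 0$, let $i'$ be the largest multiple of $u$ with $i'\le i$. Then $P=iL-g^*(i'M)$ is nef and
$$iL+jH=(j-1)H+(H+P)+g^*(i'M).$$
By (c) we have $\lambda(H+P)\ge -A\cdot\alpha$. So there is a constant $C$ such that
$$\lambda(iL+jH)\ge\lambda((j-1)H)+i\,M\cdot\alpha-C\qquad(i\ge 0,\ j\ge 2).\eqno(*)$$

\vskip .2cm\noindent
(3) {\it Comparison.}
By iterating (b), we see that the trace gives generically surjective maps
$$F^e_*\,g_*\big((p^e-1)L+p^eH\big)\longrightarrow g_*(H)$$
on $B^\circ$. The critical curves are $\alpha$-trivial, so Lemma \ref{frob} applies. Together with $(*)$ it gives, for a fixed $s$ and all large $e$,
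$$\lambda((p^e-1)H)+(p^e-1)M\cdot\alpha-C\ \le\ p^e\lambda(H)-(p^{e-s}-1)K_B\cdot\alpha .$$
Divide by $p^e$ and let $e\to\infty$:
$$\big(a-\lambda(H)\big)+M\cdot\alpha+p^{-s}K_B\cdot\alpha\le 0 .$$
All three terms are non-negative, so all vanish. Thus $L\cdot N\cdot H^r=0$. Also $\deg\Omega_B=0$ and $\lambda(\Omega_B)\ge 0$, which means that $\Omega_B$ is strongly semistable.
\qed

The equality $\lambda(H)=a$ and superadditivity also give

\begin{corollary}\label{linear}
With $B$ and $H$ chosen as in the proof of (\ref{key}), $\lambda(mH)=ma$ for all $m\ge 1$.
\end{corollary}

\section{Varieties with bad anticanonical bundle I}

In this section we show that the nef reduction is isotrivial when $\nu(-K_X)<n(-K_X)=2$.

\begin{setup}\label{bad}{\rm
In (\ref{base}) assume $\nu(L)=1$. Then $L$ is not numerically semi-ample. We apply Theorem \ref{key} to $N=L$ and keep $B$, $H$, $\lambda$ and $a$ from its proof. So slopes are taken with respect to $M$, and
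$$M^2=K_B\cdot M=0 .$$
Now (\ref{surf}) provides the surface $S$ of Theorem \ref{main}. By \ref{slopes}(3), semistable sheaves on $B$ are strongly semistable. For $m\ge 1$ put $\sV_m=g_*(mH)$. On $B^\circ$ these sheaves are locally free and commute with base change.}
\end{setup}

\begin{proposition}\label{ss}
$\sV_m$ is strongly semistable of slope $ma$.
\end{proposition}

\proof (1) {\it If $D$ is a divisor on $B$ and $mH-g^*D$ has a section $\sigma\ne 0$, then $D\cdot M\le ma$.}

Choose $t\ge 1$ such that $p^t$ exceeds the vanishing order of $\sigma$ at every point of $X^\circ$. Multiplication by $\sigma$ followed by the $t$-fold trace is then a surjection
$$\tau:F^t_*\sO_{X^\circ}\big((p^t-1)L-mH+g^*D\big)\longrightarrow\sO_{X^\circ}.$$
Choose $m'>m$ such that $H^1(X_\eta,\ker\tau\otimes\sO(m'H+P))=0$ for all nef $P$. For $e$ divisible by $t$ put $c_e=(p^e-1)/(p^t-1)$ and
$$N_e=(p^e-1)L+(p^em'-c_em)H+c_e\,g^*D .$$
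The twist of $\tau$ by $N_e$ is a map $F^t_*\sO(N_{e+t})\to\sO(N_e)$. It is onto on sections over $X_\eta$, because $N_e-m'H$ is nef there. Composing these maps, we get generically surjective maps $F^e_*g_*(N_e)\to\sV_{m'}$. For large $e$, Lemma \ref{frob} and $(*)$ give
$$\lambda\big((p^em'-c_em-1)H\big)+c_e\,D\cdot M-C\le\lambda(N_e)\le p^e\lambda(m'H).$$
By (\ref{linear}) this says that $c_e(D\cdot M-ma)$ is bounded above. Since $c_e\to\infty$, the claim follows.

\vskip .2cm\noindent
(2) {\it For an ample divisor $A$ on $B$ we have $\mu_{\max}(\sV_m)\le ma+A\cdot M$.}

Otherwise there are a subsheaf $\sW\subset\sV_m$ and an integral multiple $D$ of $A$ with $ma<D\cdot M<\mu(\sW)$. Since $M^2=K_B\cdot M=0$, Riemann--Roch gives, for $j$ divisible by $u$,
$$\chi\big(\sW(jM-D)\big)=j\,({\rm rk}\,\sW)\big(\mu(\sW)-D\cdot M\big)+{\rm const}.$$
For large $j$ there is no non-zero map $\sW\to\sO_B(K_B+D-jM)$, since $M\cdot A>0$. So $H^2$ vanishes and $\sW(jM-D)$ has a non-zero section. As $(D-jM)\cdot M>ma$, this contradicts (1).

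\vskip .2cm\noindent
(3) Let $\sW\subset\sV_m$ be the maximal destabilizing subsheaf. Taking $p^e$-th powers of sections defines a map $F^{e*}\sW\to\sV_{p^em}$, which is non-zero because $\sC$ is reduced. Its source is semistable, so $p^e\mu(\sW)\le p^ema+A\cdot M$ by (2). Hence $\mu_{\max}(\sV_m)\le ma$, and (\ref{linear}) finishes the proof.
\qed

\begin{theorem}\label{iso}
There is an irreducible projective $k$-scheme $Y$ with the following property. If $\xi$ is the generic point of $B$, or of a curve $\Gamma\subset B$ with $M\cdot\Gamma>0$, then the geometric fiber of $g$ over $\xi$ is isomorphic to the base change of $Y$. In particular $g^{-1}(\Gamma\cap B^\circ)$ is irreducible. The general fibers of the nef reduction are isomorphic to each other.
\end{theorem}

\proof We work over $B^\circ$, which contains all these points $\xi$. We have $X^\circ\subset\bP(\sV_1)$. Fix $m$ so large that $S^m\sV_1\to\sV_m$ is onto and defines the Hilbert points of the fibers. Let $v$ and $w$ be the ranks of $\sV_1$ and $\sV_m$, and put $W=\bigwedge^wS^m(k^v)$.

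A $v$-tuple of vectors in the fiber of $\sV_1$ at $b$ induces a linear map from $W$ to the fiber of $\det\sV_m$. This map is polynomial of degree $mw$ in the tuple. As the tuple runs through the bases, we obtain the ${\rm GL}_v$-orbit $O_b\subset\bP(W)$ of Hilbert points of $g^{-1}(b)$. Pulling back forms of degree $j$ gives
$$\Phi_j:S^jW\otimes\sO\longrightarrow S^{jmw}\big((\sV_1^*)^{\oplus v}\big)\otimes(\det\sV_m)^{\otimes j}.$$
At a geometric point $b$, the kernel of $\Phi_j$ consists of the forms which vanish on $O_b$.

By (\ref{ss}) the target is semistable of degree $0$. The image is spanned. Hence the image and its saturation both have degree $0$, and $\Phi_j$ has the same rank at all the points $\xi$. The Pl\"ucker coordinates of the image are sections of a line bundle of degree $0$. Their ratios are constant, since $B$ is not covered by $M$-trivial curves. So there is a subspace $I_j\subset S^jW$ such that the kernel at every $\xi$ is $I_j\otimes k(\xi)$.

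Thus the closures of the orbits at geometric points over the $\xi$ are all defined by the ideal $\bigoplus I_j$. They are base changes of one ${\rm GL}_v$-variety over $k$. This variety has a dense orbit $O$, necessarily unique, and all our orbits are base changes of $O$. Let $Y$ be the scheme corresponding to a $k$-point of $O$. It is irreducible because $X_\eta$ is geometrically irreducible.

As $O$ is open in its closure, the general closed fiber of $g$ is isomorphic to $Y$ as well. The nef reduction is generically the Stein factorization of $g$. Its general fiber is therefore the subscheme of $Y$ defined by the maximal ideal of the local algebra $H^0(\sO_Y)$.
\qed

\begin{corollary}\label{chi}
$\chi(X,jL)=\chi(\sO_X)$ for all integers $j$.
\end{corollary}

\proof Since $L^2\equiv 0$, Riemann--Roch reads $\chi(jL)=\chi(\sO_X)+j\,L\cdot{\rm td}_{r+1}(X)$. Curves outside $X^\circ$ are $L$-trivial, so Grothendieck--Riemann--Roch for $X^\circ\to B^\circ$ gives
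$$L\cdot{\rm td}_{r+1}(X)=M\cdot g_*{\rm td}_{r+1}(X^\circ)=\deg Rg_*\sO_{X^\circ}-\tfrac12\chi(\sO_{X_\eta})\,K_B\cdot M .$$
The last term is zero. By the same theorem $\deg Rg_*(mH)$ is a polynomial in $m$. For $m\ge 1$ it equals $ma\,\chi(X_\eta,mH)$ by (\ref{ss}). So it vanishes at $m=0$.
\qed

\section{Varieties with bad anticanonical bundle II}

We stay in the situation of (\ref{bad}) and turn to the critical curves.

\begin{theorem}\label{negdef}
The intersection matrix of the critical curves is negative definite.
\end{theorem}

\proof Suppose not. The critical curves lie in $M^\perp$, where the intersection form is negative semi-definite with radical $\bQ M$. So some non-zero combination of them has square $0$, and then its positive and negative parts also have square $0$. We obtain an effective divisor $D\equiv cM$, with $c>0$, supported on critical curves. Its components are rational by Lemma \ref{rat} below. By (\ref{descent}), $g^*D=\pi^*D_X$ for an effective divisor $D_X\equiv cL$ which is disjoint from $X^\circ$.

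\vskip .2cm\noindent
(1) {\it A family of rational curves.}
Since $K_X$ is not nef, Mori's theorem gives a rational curve $l\subset X$ with $L\cdot l>0$. Choose one with $H\cdot l$ minimal. Let $V$ be a component containing $l$ of the normalized space of rational curves, and let $\sU\to V$ be the universal $\bP_1$-bundle \cite[II.2]{Ko96}. Every limit cycle has an $L$-positive rational component, so by minimality it is irreducible and reduced. Thus $V$ is projective. Since $X$ is smooth, \cite[II.1.2]{Ko96} gives
$$\dim V\ge L\cdot l+\dim X-3\ge\dim X-2 .$$

For a morphism $R\to V$ from a smooth projective curve, let $\Sigma\to R$ be the induced ruled surface. On $\Sigma$ we have $L^2=0$ and $L\not\equiv 0$. Since $\Sigma$ has Picard number $2$, all $L$-trivial curves on it are numerically proportional to $L$ and have square $0$. If $R\to V$ is not constant, then $\Sigma\to X$ is generically finite, so none of these curves is contracted. Hence $\sU\to X$ is finite. Its image $E$ is irreducible of dimension at least $\dim X-1$.

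\vskip .2cm\noindent
(2) {\it After a finite base change, $\Sigma=R\times\bP_1$ and the curves $R\times\{t\}$ are $L$-trivial.}

The pull-back of $D_X$ to $\Sigma$ is a non-zero effective divisor with $L$-trivial components, so it contains no fiber. After a base change its components are sections $C_i$. They are proportional to $L$, hence disjoint. After another base change, $C_1\to X$ lifts to $\sC$. The resulting map $C_1\to B$ factors through a point or through the normalization $\bP_1$ of a component of $D$. There $\sO_B(D)$ has degree $0$ and so is trivial. Thus $\sO_X(D_X)$ is trivial on $C_1$, which means that the normal bundle of $C_1$ in $\Sigma$ is torsion. Now $\Sigma$ is the projectivization of the direct image of $\sO_\Sigma(C_1)$, an extension of this normal bundle by $\sO_R$. Lemma \ref{cover} gives the claim.

\vskip .2cm\noindent
(3) {\it $E$ is a vertical divisor.}
Every member of the family meets $X^\circ$, so $g$ induces a rational map $\Sigma\dashrightarrow B$. By (2) it is not dominant, since $M$-trivial curves do not cover $B$. Any two points of $V$ lie on an irreducible curve. Hence all members of the family map onto the same curve $\Gamma\subset B$, and $M\cdot\Gamma>0$. So $E$ is a divisor lying over $\Gamma$. By (\ref{iso}) it is the only one in $X^\circ$. Thus $E|X^\circ$ is a rational multiple of $g^*\Gamma$.

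\vskip .2cm\noindent
(4) {\it $E+jL$ is nef for large $j$.}
Consider $\Sigma=R\times\bP_1$ as in (2). For general $t$, the image of $R\times\{t\}$ in $X$ is $L$-trivial and meets $X^\circ$. As $M\cdot\Gamma>0$, it lies in a fiber of $X^\circ\to B^\circ$. By (3), $E$ has degree $0$ on it. Therefore
$$E\equiv\frac{E\cdot l}{L\cdot l}\,L\quad\mbox{on }\Sigma .$$
Every curve in $E$ is the image of a curve on some $\Sigma$. So $E+jL$ is nef on $E$ for large $j$, and then it is nef on $X$.

\vskip .2cm\noindent
By (\ref{descent}), $E+jL\equiv g^*\alpha$ with $\alpha\cdot D=0$, that is $\alpha\cdot M=0$. Hence
$$E\cdot L\cdot H^r=(E+jL)\cdot L\cdot H^r=0 .$$
But $L|E$ is nef and has positive degree on $l$, so this number is positive. This is a contradiction.
\qed

It remains to prove the following case of a theorem of Murre \cite{Mu58}.

\begin{lemma}\label{rat}
Every critical curve is rational.
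\end{lemma}

\proof Let $\Gamma\subset g(\pi^{-1}(x))$ be critical. Choose distinct points $b_1,b_2\in\Gamma$ which lie on no other critical curve. There are formal arcs $\gamma_1(s)$ and $\gamma_2(t)$ in $X$, centered at $x$ and generically in $X^\circ$, whose images in $B$ are centered at $b_1$ and $b_2$. In formal coordinates at $x$, the sum $\gamma_1(s)+\gamma_2(t)$ is a morphism ${\rm Spec}\,k[[s,t]]\to X$. Resolve the induced rational map to $B$ by blowing up points. The closed fiber is a connected union of rational curves. Its image lies in $g(\pi^{-1}(x))$ and contains $b_1$ and $b_2$. So one of these rational curves maps onto $\Gamma$.
\qed

\section{Threefolds}

We finally prove \cite[2.1]{BP04} and the semi-ampleness statement of \cite[2.4]{BP04} in characteristic $p$. For the latter we follow Bauer and Peternell in combining Riemann--Roch with a Mori contraction. Lemma \ref{van} takes the place of Kawamata--Viehweg vanishing.

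\begin{theorem}\label{three}
Let $X$ be a smooth projective threefold in characteristic $p>0$ with $-K_X$ nef.
\begin{enumerate}
\item The nef reduction of $-K_X$ can be chosen to be a morphism, with $K_X$ numerically trivial on every fiber.
\item Suppose $q(X)=0$, for instance $X$ rationally connected. If $n(-K_X)\le 2$, then $-K_X$ is semi-ample.
\item Suppose $q(X)=0$ and $K_X^3=0$. Then $-K_X$ is semi-ample unless $\kappa(-K_X)=1$, $\nu(-K_X)=2$ and $n(-K_X)=3$.
\end{enumerate}
\end{theorem}

The exception occurs for $S\times\bP_1$, with $S$ as in (\ref{ex}).

\vskip .2cm
\proof Write $L=-K_X$. If $n(L)=3$, the identity is a nef reduction, so (1) follows from (\ref{main}). For the rest we may assume $L\not\equiv 0$. Then $h^3(\sO_X)=h^0(K_X)=0$. The Picard scheme has tangent space $H^1(\sO_X)$ and obstructions in $H^2(\sO_X)$, so
$$0=q(X)\ge h^1(\sO_X)-h^2(\sO_X)=1-\chi(\sO_X).$$
Thus $\chi(\sO_X)\ge 1$, and (2) follows from (\ref{cor}).

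For (3) put $\nu=\nu(L)\in\{1,2\}$. We first note that $\kappa(L)=\nu$ implies semi-ampleness. Indeed, on a normal birational model a multiple $mL$ is the sum of an effective divisor and a free divisor $A$ whose image has dimension $\nu$. For $H$ ample on this model, $L\cdot A^\nu\cdot H^{2-\nu}\le m^\nu L^{\nu+1}\cdot H^{2-\nu}=0$. So $L$ is numerically trivial on the general fiber of $|A|$. Hence $n(L)\le 2$ and (2) applies.

Riemann--Roch and duality give, for $m\ge 0$,
$$h^0(mL)+h^1(-(m+1)L)\ge\chi(mL)=(2m+1)\chi(\sO_X)\ge 2m+1 .\eqno(**)$$
If $\nu=2$, then Lemma \ref{van} shows $\kappa(L)\ge 1$. So $L$ is semi-ample unless $\kappa(L)=1$ and $n(L)=3$.

Let $\nu=1$. We must show $\kappa(L)\ge 1$. By \cite{Ko91} there is an extremal contraction $\varphi:X\to Y$. Its fibers have dimension at most $1$, since $L^2\equiv 0$. By the classification in \cite{Ko91}, valid in all characteristics, $\varphi$ is the blow-up of a smooth curve in a smooth threefold or a conic bundle over a smooth surface. Unless it is a smooth conic bundle, some fiber contains a curve $l\simeq\bP_1$ with $L\cdot l=1$. Then $h^1(-(m+1)L)\le m$ for large $m$ by (\ref{van}), and $(**)$ gives $h^0(mL)\ge m+1$.

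So let $\varphi$ be a smooth conic bundle and put $\sV=\varphi_*(L)$. Over a smooth projective curve $R\to Y$, the threefold becomes a ruled surface $\bP(\sE)$ on which $0=L^2=-4K_Y\cdot R$. Hence $K_Y\equiv 0$. Since $L$ is nef, the pull-back $S^2\sE\otimes\det\sE^*\otimes\sO(-K_Y)$ of $\sV$ to $R$ is nef of degree $0$. It follows that non-zero sections of $\sV^*(K_Y)$ have no zeros.

We may assume $h^0(L)\le 1$. Then $h^0(\sV^*(K_Y))=h^2(L)\ge 2$ by $(**)$. So the rank $3$ bundle $\sV^*(K_Y)$ has a trivial subbundle of rank $2$ with numerically trivial quotient. As $q(Y)=0$, this quotient and $K_Y$ are torsion. By (\ref{cover}), $\sV$ becomes trivial on a finite cover of $Y$. Then $L$ is spanned on the corresponding cover of $X$, so $\kappa(L)\ge 1$.
\qed

\begin{lemma}\label{van}
Let $N$ be a nef line bundle on a smooth projective threefold $X$, and let $m\gg 0$. If $N^2\not\equiv 0$, then $H^1(X,-mN)=0$. If $l\subset X$ is a smooth curve with $N\cdot l>0$, then $H^1(X,-mN)\to H^1(l,-mN)$ is injective.
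\end{lemma}

\proof Choose a sufficiently ample smooth surface $\Sigma\subset X$, containing $l$ in the second case. By Fujita's theorem and duality $H^1(X,-mN-\Sigma)=0$. So $H^1(X,-mN)$ injects into $H^1(\Sigma,-mN)$. On $\Sigma$ put $A=mN$ in the first case and $A=mN+l$ in the second. It suffices to show $H^1(\Sigma,-A)=0$.

For large $m$, the divisor $A$ is nef and big, and its degree with respect to a fixed ample divisor is large. So $H^0(\Omega_\Sigma(-p^eA))=0$ for all $e\ge 1$. Since $F_*\sO_\Sigma/\sO_\Sigma\subset F_*\Omega_\Sigma$, Frobenius embeds $H^1(-A)$ in $H^1(-p^eA)$ for every $e$. For a nef and big divisor on a smooth surface, this last group vanishes when $e\gg 0$; see \cite{Sz79} and \cite[sect.\ 2]{Ta15}.
\qed

\end{document}
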